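# The BV action of twisted AKSZ sigma models in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Xu attached a sigma model with a Wess–Zumino term to each QP pair. Their action does not in general satisfy the classical master equation, and corrected actions have since been found in dimensions two and three. We give a finite, local, proper solution of the master equation for every QP pair in every dimension. For Wess–Zumino twists in dimension at least three, the correction is a single sum, linear in the flux. We also show that every QP pair is isomorphic to a Wess–Zumino pair, and that in degree at least two one de Rham class is the only obstruction to untwisting it.

## 1. Introduction

### 1.1 Setting

Fix $n\ge1$ and put $m=n+1$. Let $(\mathcal L,\omega)$ be a symplectic N-manifold of degree $n$ with body $M$, and let $\delta$ be its de Rham differential. Locally there are Darboux coordinates $(x^i,y^a,p_i)$ with $|x^i|=0$, $0<|y^a|<n$, $|p_i|=n$ and
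$$\omega=\delta p_i\,\delta x^i+\tfrac12k_{ab}\,\delta y^a\delta y^b ,$$
where $k_{ab}$ is constant. We write $\iota_{X_f}\omega=\delta f$ and $\{f,g\}=X_fg$.

Let $\mathcal M=T^*[n+1]\mathcal L$, with coordinates $(z^A,\xi_A)$ and its canonical symplectic form. Let $\Theta_\omega$ be the Poisson bivector of $\omega$, viewed as a fibrewise quadratic function on $\mathcal M$.

A **QP pair** consists of a function $\Theta$ of degree $n+2$ on $\mathcal M$ and a function $\alpha$ of degree $n+1$ on $\mathcal L$ such that:

- $\{\Theta,\Theta\}=0$;
- the part of $\Theta$ quadratic in $\xi$ is $\Theta_\omega$;
- $\Theta$ vanishes on the Lagrangian submanifold $\Gamma_\alpha=\{\xi_A=\partial\alpha/\partial z^A\}$.

Up to sign conventions this is [IX, Definition 4.1]. The last condition is the equation $e^{\delta_\alpha}\Theta|_{\mathcal L}=0$ of that paper. An **isomorphism** of pairs is a symplectomorphism of $\mathcal M$ that is the identity on $M$ and matches the functions $\Theta$ and the submanifolds $\Gamma_\alpha$.

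For a form $B$ on $M$ and degree one quantities $u^i$, let $B(u)$ be the result of replacing $\delta x^i$ by $u^i$. Let $q^i$ be the momentum conjugate to $p_i$, and let $H$ be a closed $(n+2)$-form on $M$. A pair with $\Theta=\Theta_\omega-H(q)$ is a **Wess–Zumino (WZ) pair**, written $(\alpha,H)$. For it, the last condition reads
$$\tfrac12\{\alpha,\alpha\}=H(\rho),\qquad \rho^i=\partial\alpha/\partial p_i . \tag{1}$$
For $n=1,2$ this describes twisted Poisson structures and twisted Courant algebroids. For $H=0$ it says that $(\mathcal L,\omega,\alpha)$ is a QP manifold, and we call the pair **untwisted**.

Let $\Sigma$ be a closed oriented $m$-manifold and $\mathcal F=\mathrm{Map}(T[1]\Sigma,\mathcal L)$. Each coordinate $z$ gives a superfield $\mathbf z=\sum_k z^{(k)}$, where $z^{(k)}$ is a $k$-form of ghost number $|z|-k$. The components of ghost number zero are the classical fields. We write $\phi^i=x^{i(0)}$.

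Ikeda and Xu attach to each pair an action $S_0$ on $\mathcal F$, recalled in §4.1. For a WZ pair it is
$$S_0=\int_\Sigma\big(\mathbf p_i\,d\mathbf x^i+(\text{kinetic term of }\mathbf y)-\alpha(\mathbf z)\big)+\int_N\phi^*H,\qquad \partial N=\Sigma .$$
Only the variation of the last term is used below, and that variation is local.

### 1.2 Previous results

Ikeda and Xu [IX] realize the known twisted Poisson-like structures as AKSZ boundary conditions, and prove that every QP manifold gives a QP pair (their Theorem 5.1). They note that $S_0$ fails the master equation in general, and they leave the classification of pairs open. Lang, Sheng and Xu [LSX] reinterpret pairs as Maurer–Cartan elements on homotopy Poisson manifolds.

The master equation has since been solved case by case:

- In dimension 2, Ikeda and Strobl [IS] solved it for the twisted Poisson sigma model. This was extended to Dirac sigma models in [CJSS].
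- In dimension 3, Chatzistavrakidis, Ikeda and Šimunić [CIS] solved it for twisted R-Poisson models. These models exist in every dimension [C], but in higher dimensions [CIS] obtains the BV operator only for $H=0$.
- In dimension 3, Chatzistavrakidis, Ikeda and Jonke [CIJ] solved it for all twisted Courant sigma models.

In arbitrary dimension, Basile, Grigoriev and Skvortsov [BGS] construct gauge-invariant classical actions from forms that are closed up to homotopy. General BV theory [HT] gives solutions recursively, once a Koszul–Tate resolution is known. I know of no earlier explicit solution for these twisted families in dimension at least 4, or for general QP pairs in dimension 3.

On the classification side, Ševera [Š] classified exact Courant algebroids by a degree three class. Pym and Safronov [PS] reduce the closure data of a shifted symplectic form to a cocycle on the base. They classify $n$-shifted symplectic algebroids up to quasi-isomorphism for $n\le2$.

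### 1.3 New results

A solution of the master equation is called **proper** if its Koszul–Tate complex resolves the local functions of the classical fields modulo the prolonged Euler–Lagrange equations.

**Theorem 1.** For every $n\ge1$ and every QP pair, the finite formulas (7) below define a local 2-form $\omega_{BV}$ and an action $S$ on $\mathcal F$ with the following properties.

1. $\omega_{BV}$ is closed, has ghost number $-1$, and is nondegenerate. Its inverse is a differential operator.
2. $(S,S)=0$ for the antibracket of $\omega_{BV}$.
3. $S-S_0$ is local and vanishes on classical fields, and $S$ is proper.

The construction needs no connection or other choice. For untwisted pairs it is the construction of [AKSZ].

For WZ pairs with $n\geq 2$ the antibracket can be made the standard one. Write $H=\frac1{(m+1)!}H_{i_0\dots i_m}\delta x^{i_0}\cdots\delta x^{i_m}$, and put $\nu^j=\sum_kk\,x^{j(k)}$ and $\boldsymbol\rho^i=\rho^i(\mathbf z)$.

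**Theorem 2.** Let $n\ge2$ and let $(\alpha,H)$ be a WZ pair.

1. The action
$$\boxed{\,S_{\alpha,H}=S_0+\frac1{m!}\sum_{k=1}^{m}\frac1k\int_\Sigma H_{ji_1\dots i_m}(\mathbf x)\,\nu^j\,\boldsymbol\rho^{i_1}\cdots\boldsymbol\rho^{i_k}\,d\mathbf x^{i_{k+1}}\cdots d\mathbf x^{i_m}\,}\tag{2}$$
is a proper solution of the master equation for the standard AKSZ antibracket. An invertible local field redefinition identifies it with the solution of Theorem 1.
2. For every $m$-form $B$ on $M$, a local canonical transformation takes $S_{\alpha,H}$ to $S_{\alpha+B(\rho),\,H+\delta B}$. In particular, if $H$ is exact, the theory is canonically equivalent to an ordinary AKSZ model.

The last theorem shows that WZ twists are the only twists. It also gives the exact converse of [IX, Theorem 5.1] for $n\ge2$.

**Theorem 3.** Fix $(\mathcal L,\omega)$ of degree $n\ge1$.

1. Every QP pair is isomorphic to a WZ pair $(\alpha',H)$ over the same $(\mathcal L,\omega)$.
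2. Consider the QP manifolds $(\mathcal M,\Theta)$ that occur in pairs, up to isomorphisms that are the identity on $M$. The class $[H]$ puts them in bijection with $H^{n+2}_{dR}(M)$.
3. If $n\ge2$, then $(\alpha,H)\cong(\alpha+B(\rho),H+\delta B)$ for every $m$-form $B$ on $M$. Consequently a QP pair with $n\geq 2$ is isomorphic to an untwisted pair if and only if $[H]=0$.

For $n=1$, part 2 is Ševera's classification. What Theorem 3 adds to [PS] is a strict isomorphism of the bulk target together with its boundary condition, in every degree.

Several ingredients come from earlier work. The Legendre transform of §3 is a graded version of that of Khudaverdian and Voronov [KV]. The operator $e^{\iota_Q}$ is used as in [KS, BGS]. Lemma 4 is in the spirit of the reduction in [PS]. The Euler vector field of the source, which produces $\nu$, already appears in the action of [IS].

We treat only the classical master equation. Targets with a degenerate bracket, such as those of general Dirac sigma models, are not QP pairs and are not covered.

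## 2. A truncation lemma

Signs follow the total degree, and derivatives act from the left. We write $\eta_k$ for the $k$-form part of a form $\eta$. For a vector field $V$, the derivation $\iota_V$ is defined by $\iota_Vf=0$ and $\iota_V\delta f=Vf$. We put $L_V=[\iota_V,\delta]$, so that $[L_V,\iota_{V'}]=\iota_{[V,V']}$.

Let $E$ be the Euler vector field of $\mathcal L$. A closed form $\eta$ of internal degree $r\neq0$ equals $\delta(\iota_E\eta/r)$.

Let $V$ have degree one and satisfy $V^2=0$. Then $\iota_V$ is even, and $e^{\iota_V}$ is the substitution $\delta z\mapsto\delta z+Vz$. Since $[\iota_V,L_V]=0$, we have
$$e^{\iota_V}\delta=(\delta+L_V)e^{\iota_V}.\tag{3}$$
Define
$$\mathcal K_V=\{\eta:(e^{\iota_V}\eta)_0=(e^{\iota_V}\eta)_1=0\}.$$
For a form $b$, put $c_i=(e^{\iota_V}b)_i$ and
$$T_Vb=e^{-\iota_V}(c_0+c_1)=(c_0-\iota_Vc_1)+c_1 .$$
If $b$ is a $j$-form with $j\ge1$, this is
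$$T_Vb=\frac{1-j}{j!}\,\iota_V^{\,j}b+\frac1{(j-1)!}\,\iota_V^{\,j-1}b.\tag{4}$$

**Lemma 4.** We have $b-T_Vb\in\mathcal K_V$ and $\delta\mathcal K_V\subset\mathcal K_V$. Hence $\eta+\delta b\in\mathcal K_V$ implies $\eta+\delta T_Vb\in\mathcal K_V$.

*Proof.* The first claim holds because $e^{\iota_V}(b-T_Vb)=e^{\iota_V}b-c_0-c_1$. The second follows from (3), since $\delta+L_V$ does not lower form degree. ∎

The proof uses only the Cartan identities. It therefore applies both to forms on $\mathcal L$ and to local forms on $\mathcal F$.

## 3. The potential of a QP pair

Regard forms on $\mathcal L$ as functions on $T[1]\mathcal L$, with coordinates $z^A$ and $v^A=\delta z^A$. Then $\delta$ is a vector field on $T[1]\mathcal L$. A homological vector field $Q$ on $\mathcal L$ has a graph $\{v^A=Qz^A\}$. Its ideal $J$ satisfies $J^2=\mathcal K_Q$, and $\delta J\subset J$ by (3).

A **potential** is a closed form $\Omega$ on $\mathcal L$ of total degree $n+2$ such that:

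- $\Omega_2$ agrees with $\omega$ along $M$, as a bilinear form on $T\mathcal L|_M$;
- $\Omega\in\mathcal K_Q$ for some homological vector field $Q$.

The top component $H=\Omega_{n+2}$ has internal degree zero, so it is a closed form on $M$. All other components are exact:
$$\Omega=H+\delta\theta,\qquad\theta=\sum_{k=1}^{n+1}\frac{\iota_E\Omega_k}{n+2-k}.\tag{5}$$

Let $\mathbf d$ denote the de Rham differential of $\mathcal M$ or of $T[1]\mathcal L$. The symplectic form of $\mathcal M$ is $\mathbf d\lambda$, where $\lambda=\mathbf dz^A\,\xi_A$. Let $\kappa$ be the even derivation of forms on $T[1]\mathcal L$ that commutes with $\mathbf d$ and satisfies $\kappa z^A=0$ and $\kappa v^A=\mathbf dz^A$. Checking on generators gives $[\kappa,L_\delta]=\mathbf d$.

The **triple** of a potential is
$$\varpi_\Omega=\mathbf d\kappa\Omega,\qquad\Theta_\Omega=\sum_k(k-1)\Omega_k,\qquad\operatorname{graph}Q .$$

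**Proposition 5.**

1. For every potential, $\varpi_\Omega$ is symplectic and $\Theta_\Omega$ has Hamiltonian vector field $\delta$.
2. Every QP pair determines a potential, together with an isomorphism $\mathcal M\cong T[1]\mathcal L$ over $\mathcal L$ that takes $(\mathbf d\lambda,\Theta,\Gamma_\alpha)$ to its triple.
3. The form $\omega-\delta\alpha+H$ is a potential if and only if (1) holds. It is then the potential of the WZ pair $(\alpha,H)$, and $Qx^i=\rho^i$.

*Proof.* We use the inverse function theorem for N-manifolds: a map that is the identity on the body, and has invertible differential along it, is an isomorphism. All $\xi_A$ and $v^A$ have positive degree, so they vanish on the body.

*From forms to Hamiltonians.* Let $W$ be closed of total degree $n+2$, with $W_2$ nondegenerate. Then $\xi_A=\partial W/\partial v^A$ defines an isomorphism $T[1]\mathcal L\cong\mathcal M$, under which $\lambda=\kappa W$. Since $\delta W=0$, we have $L_\delta\lambda=-\mathbf dW$. Hence
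$$\iota_\delta\mathbf d\lambda=\mathbf d(\iota_\delta\lambda-W)=\mathbf d\sum_k(k-1)W_k .$$
This proves part 1.

For $W=\omega$ the resulting Hamiltonian is $\Theta_\omega=q^i\xi_i+\cdots$, where the omitted terms involve only the momenta of $y$. For $W=\omega+H$ the momenta are unchanged, except that $\xi_i$ gains the term $\partial H/\partial v^i$. So $\Theta_\omega$ pulls back to $\omega+(n+2)H$, and $H(q)$ pulls back to $H$. The Hamiltonian $\omega+(n+1)H$ is therefore $\Theta_\omega-H(q)$.

*From Hamiltonians to forms.* Given $\Theta$, let $Z=X_\Theta$. Map $\mathcal M$ to $T[1]\mathcal L$ by $v^A=Zz^A=\pm\partial\Theta/\partial\xi_A$. Along $M$ the matrix $\partial v/\partial\xi$ is the same as for $\Theta_\omega$, so this map is an isomorphism. It identifies $Z$ with $\delta$, because $Z^2=0$.

Put $W=\iota_Z\lambda-\Theta$. Then
$$\mathbf dW=-L_Z\lambda=\mathbf dv^A\,\xi_A\pm\mathbf dz^A\,Z\xi_A .$$
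Applying $L_Z$ gives $\mathbf d(ZW)=0$. Since $ZW$ has positive degree, $\delta W=0$. The same formula gives $\xi_A=\partial W/\partial v^A$, so the two constructions are mutually inverse. Comparing $\partial\xi/\partial v$ with the case $\Theta=\Theta_\omega$ shows that $W_2=\omega$ along $M$.

*The Lagrangian.* Put $\Omega=W-\delta\alpha$. Since $\kappa\delta\alpha=\mathbf d\alpha$, we have $\varpi_\Omega=\mathbf d\lambda$. Moreover,
$$\Theta=\Theta_\Omega=v^A\frac{\partial\Omega}{\partial v^A}-\Omega,\qquad\Gamma_\alpha=\Big\{\frac{\partial\Omega}{\partial v^A}=0\Big\}.$$
As a section over $\mathcal L$, $\Gamma_\alpha$ is the graph of a degree one vector field $Q$. It is the only graph on which $\partial\Omega/\partial v$ vanishes. Thus $\Theta|_{\Gamma_\alpha}=0$ if and only if $\Omega$ vanishes to second order on the graph of some vector field, which must then be $Q$.

In that case the Hamiltonian vector field $\delta$ is tangent to the Lagrangian $\Gamma_\alpha$ and restricts there to $Q$. Hence $Q^2=0$.

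Finally, for $W=\omega+H$ we have $\partial\Omega/\partial(\delta p_i)=\delta x^i-\rho^i$, so $Qx^i=\rho^i$. ∎

## 4. Proof of Theorem 1

### 4.1 Local forms and the action $S_0$

Local functions are smooth in the point of $\Sigma$ and in $\phi$, and polynomial in the other jet coordinates of the fields. A local $k$-form is an element of the variational bicomplex of horizontal degree $m$ and vertical degree $k$, taken modulo $d$-exact terms. The symbol $\int$ denotes the class of the part of horizontal degree $m$.

The vertical differential is again written $\delta$. All operators act on the integrand, and all vector fields on $\mathcal F$ are evolutionary. A form $\eta$ on $\mathcal L$ gives the local form $\hat\eta=\int\eta(\mathbf z,\delta\mathbf z)$.

Fix a QP pair, with potential $\Omega$ and vector field $Q$. There are three globally defined vector fields on $\mathcal F$:
$$D\mathbf z=d\mathbf z,\qquad Q\mathbf z=(Qz)(\mathbf z),\qquad Gz^{(k)}=(|z|-k)\,z^{(k)} .$$
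They satisfy $D^2=Q^2=[D,Q]=0$, and $L_G$ measures ghost number. The map $\eta\mapsto\hat\eta$ commutes with $\delta$ and $\iota_Q$. Also $L_D\hat\eta=0$, because its integrand is $d$-exact. So (3) gives
$$e^{\iota_D}\widehat{\delta\eta}=\delta\,e^{\iota_D}\hat\eta .$$

The action of [IX] is obtained by eliminating $\boldsymbol\xi$ from
$$\int_N(d\mathbf z^A\boldsymbol\xi_A-\Theta)-\int_\Sigma\alpha .$$
This elimination is the Legendre transform of §3, so it gives $\int_N\Omega(\mathbf z,d\mathbf z)$. By (5) and Stokes' theorem, the result is
$$S_0=(e^{\iota_D}\hat\theta)_0+S_{WZ},\qquad \delta S_{WZ}=(e^{\iota_D}\hat H)_1 .$$
We take this as the definition of $S_0$. Here $S_{WZ}=\int_N\phi^*H$ enters only through the displayed variation.

### 4.2 The construction and the master equation

Put
$$s=Q-D,\qquad\Xi=e^{\iota_D}\hat\Omega=e^{\iota_D}\hat H+\delta\,e^{\iota_D}\hat\theta .$$
Then $s^2=0$, and $\Xi$ has the following properties.

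- It is closed, so each $\Xi_k$ is closed.
- It lies in $\mathcal K_s$, because $e^{\iota_s}\Xi=\widehat{e^{\iota_Q}\Omega}$.
- $\Xi_0=\int H(d\mathbf x)=0$, because a product of $m+1$ factors $d\mathbf x$ vanishes on $\Sigma$.
- $\Xi_1=\delta S_0$.

The form $\Xi_{j+1}$ has ghost number $-j$. For $j\geq1$ it is therefore exact, and
$$\Xi=\delta S_0+\delta b,\qquad b=-\sum_{j=1}^m\frac1j\,\iota_G\Xi_{j+1}.\tag{6}$$
Define $S=S_0+(T_sb)_0$ and $\omega_{BV}=\delta(T_sb)_1$. By (4),
$$S=S_0+\sum_{j=2}^m\frac{j-1}{j\cdot j!}\,\iota_s^{\,j}\iota_G\Xi_{j+1},\qquad
\omega_{BV}=\Xi_2-\sum_{j=2}^m\frac1{j!}\,\delta\,\iota_s^{\,j-1}\iota_G\Xi_{j+1}.\tag{7}$$

The form $\omega_{BV}$ is closed and has ghost number $-1$. The correction $S-S_0$ vanishes on classical fields because $G$ does. For an untwisted pair, $\Xi=\delta S_0+\hat\omega$, so $S=S_0$ and $\omega_{BV}=\hat\omega$.

Lemma 4, applied to (6), gives $\delta S+\omega_{BV}\in\mathcal K_s$. Written out, this says
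$$\delta S+\iota_s\omega_{BV}=0,\qquad sS+\tfrac12\iota_s^2\omega_{BV}=0 .$$
The first equation says that $X_S=-s$. Contracting it with $s$ gives $sS+\iota_s^2\omega_{BV}=0$. Together with the second equation this yields $sS=0$, which is the master equation $(S,S)=X_SS=0$.

### 4.3 Nondegeneracy

Work in charts on $\Sigma$ and $\mathcal L$. The integrand of $\omega_{BV}$ in (7) is a sum of monomials
$$f(\phi)\,w_1\cdots w_r\,\delta w\,\delta w' .$$
Each of $w,w',w_1,\dots,w_r$ is some $z^{A(k)}$ or $dz^{A(k)}$, and none of $w_1,\dots,w_r$ is a $\phi^i$.

Define the *level* to be the ghost number plus twice the horizontal degree. Then $z^{A(k)}$ has level $|z^A|+k$, and $d$ raises the level by two. Levels are nonnegative, and only the $\phi^i$ have level zero. In each monomial the levels add up to $2m-1$.

It follows that a monomial pairs two fields whose levels add up to at most $2m-1$. Equality holds exactly when $r=0$ and no $d$ occurs. Call such monomials *leading*.

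The terms of $\Xi_2$ other than $\hat\Omega_2$ contain $d$, so they are not leading. For $j\ge2$, each monomial of $\iota_s^{j-1}\iota_G\Xi_{j+1}$ has at least two coefficient factors of positive level, one from $G$ and one from $s$. At least one remains after applying $\delta$, so these terms are not leading either.

The leading part is therefore $\frac12\int\omega_{AB}(\phi)\,\delta\mathbf z^A\delta\mathbf z^B$, where $\omega_{AB}$ is the matrix of $\omega$ along $M$. It is pointwise nondegenerate, because the wedge pairing of $k$-forms with $(m-k)$-forms is perfect.

Integrate by parts to write the map $V\mapsto\iota_V\omega_{BV}$ as a matrix $K=K_0+K_1$ of total differential operators, where $K_0$ is the leading part. The matrix $K_0$ has order zero and is invertible. The operator $K_0^{-1}K_1$ strictly raises the level of the field index, so it is nilpotent. Hence
$$K^{-1}=\sum_{r\ge0}(-K_0^{-1}K_1)^rK_0^{-1}$$
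is a finite sum of differential operators. Inverses are unique, so those obtained in different charts agree.

### 4.4 Properness

The Koszul–Tate complex is obtained by setting all jets of positive ghost number to zero. Its differential $\partial$ is induced by $X_S=D-Q$.

Work in charts and fix a coordinate $z$. Let $C_k$ be the linear span of the jet coordinates of $z^{(k)}$. Up to signs, $D:C_k\to C_{k-1}$ is dual to the de Rham differential on formal power series. Hence
$$0\to C_m\to\dots\to C_{|z|}$$
is exact at $C_k$ for every $k>|z|$.

Doing this for each $z$, we obtain a basis of the remaining jet coordinates of the form $\{e_\mu,De_\mu,w_\tau\}$, homogeneous in derivative order. The $e_\mu$ have negative ghost number. The $w_\tau$ have ghost number zero and include the $\phi^i$.

If $e_\mu$ has order $r$, then $De_\mu$ has order $r+1$, while $Qe_\mu$ involves only jets of order at most $r$. Replacing $De_\mu$ by $\partial e_\mu$ is therefore an invertible triangular change of coordinates.

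In the coordinates $\{e_\mu,\partial e_\mu,w_\tau\}$, the complex consists of the functions of the $w_\tau$ with contractible pairs adjoined. So its cohomology is concentrated in ghost number zero. Since $\partial$ is linear over functions on $\Sigma\times M$, a partition of unity makes this global.

In ghost number zero, the image of $\partial$ is the differential ideal generated by the components of $X_S$ on classical fields. Restrict the identity $K(X_S)=\delta S$ to classical fields. Since $K$ and $K^{-1}$ are both differential operators, this ideal equals the Euler–Lagrange ideal of the classical action. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

We use the following fact about flows. Suppose a time-dependent degree zero vector field on an N-manifold annihilates $C^\infty(M)$. It then acts by bundle endomorphisms on the finite rank bundles whose sections are the functions of each degree. Its flow solves linear ordinary differential equations, so it exists for all times.

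**Lemma 6.** Let $\Omega\in\mathcal K_Q$ be a potential. Let $\gamma\in\mathcal K_Q$ have total degree $n+1$, and suppose that $(\delta\gamma)_2$ vanishes along $M$. Then $\Omega+\delta\gamma$ is a potential, and its triple is isomorphic to that of $\Omega$ by a map that is the identity on $M$.

*Proof.* We use Moser's method. By Lemma 4, each $\Omega+t\delta\gamma$ is a potential with the same $Q$. Let $\varpi_t$ be its symplectic form. From $[\kappa,L_\delta]=\mathbf d$ we get
$$\dot\varpi_t=\mathbf d\sigma,\qquad\sigma=L_\delta\kappa\gamma .$$
Define a degree zero vector field $V_t$ by $\iota_{V_t}\varpi_t=-\sigma$. Both $\varpi_t$ and $\sigma$ are $\delta$-invariant, so $[\delta,V_t]=0$.

Since $\gamma\in J^2$ and $\delta J\subset J$, the coefficients of $\sigma$ lie in $J$, and hence so do those of $V_t$. The ideal $J$ has no nonzero element of degree zero, so $V_t$ annihilates $C^\infty(M)$.

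The flow of $V_t$ therefore exists. It fixes the graph of $Q$, preserves $\delta$, and pulls $\varpi_t$ back to $\varpi_0$. It also matches the Hamiltonians of $\delta$, since Hamiltonians of positive degree are unique. ∎

Let $I$ be the ideal of functions on $\mathcal L$ generated by those of positive degree.

**Part 1.** Let $\Omega$ be the potential of the pair, and put
$$\beta=\sum_{k=3}^{n+1}\frac{\iota_E\Omega_k}{n+2-k},\qquad\gamma=T_Q\beta-\beta\in\mathcal K_Q .$$
The form $\beta$ has form degree at least two, and both $E$ and $Q$ have coefficients in $I$. By (4), the 1-form $\gamma_1$ has coefficients in $I^2$. Hence $(\delta\gamma)_2=\delta\gamma_1$ vanishes along $M$, and Lemma 6 applies.

The new potential is
$$\Omega+\delta\gamma=\Omega_1+\Omega_2+\delta T_Q\beta+H=\omega'-\delta\alpha''+H .$$
Here $\alpha''$ is a function, and $\omega'$ is a closed 2-form that agrees with $\omega$ along $M$.

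The forms $\omega_t=\omega+t(\omega'-\omega)$ are symplectic. Define $V_t$ on $\mathcal L$ by $\iota_{V_t}\omega_t=-\frac1n\iota_E(\omega'-\omega)$. It has degree zero and coefficients in $I$, so it annihilates $C^\infty(M)$. Its flow fixes $H$ and pulls $\omega'$ back to $\omega$.

Automorphisms of $\mathcal L$ lift to isomorphisms of triples. We thus reach a potential $\omega-\delta\alpha'+H$. By Proposition 5 it is the potential of a WZ pair.

**Part 2.** Transport an isomorphism between two such QP manifolds to $T[1]\mathcal L$. It commutes with $\delta$ and fixes $C^\infty(M)$, so it fixes every form on $M$. By (5), $\Theta_\Omega$ equals $(n+1)H$ plus an exact form. Hence $H-H'$ is exact on $\mathcal L$, and restriction to $M$ gives $[H]=[H']$.

Every class occurs, because $(0,H)$ satisfies (1).

Suppose that $H'=H+\delta B$. Apply Lemma 6 with $\Omega=\omega+H$, $Q=0$ and $\gamma=B$, which is allowed because $m\ge2$. It shows that $\Theta_\omega-H(q)$ and $\Theta_\omega-H'(q)$ define isomorphic QP manifolds. Together with part 1, this proves injectivity.

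**Part 3.** Let $\Omega=\omega-\delta\alpha+H$, and write $(e^{\iota_Q}B)_1=a_i\,\delta x^i$. The $a_i$ are homogeneous of degree $n$ in $\rho$, and $a_i\rho^i=(n+1)B(\rho)$. Thus
$$T_QB=a_i\,\delta x^i-nB(\rho).$$
Since $n\ge2$, we have $a_i\in I^2$. So Lemma 6 applies to $\gamma=B-T_QB$, and gives the potential
$$\omega-\delta a_i\,\delta x^i-\delta\big(\alpha-nB(\rho)\big)+H+\delta B .$$

The functions $\rho^i$ have degree $1<n$, so they do not depend on $p$. Therefore $p_i\mapsto p_i+a_i$ is invertible. It is also globally defined. Indeed $\partial/\partial p_i=X_{x^i}$, so under a change of Darboux chart $p_i$ transforms as a covector plus a function of $(x,y)$.

This substitution turns the potential into $\omega-\delta(\alpha+B(\rho))+H+\delta B$, which proves the first claim. If $[H]=0$, choose $B$ with $\delta B=-H$ to obtain an untwisted pair. The converse follows from part 2. ∎

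## 6. Proof of Theorem 2

**Part 1.** For superfields $u_1^i,\dots,u_m^i$ of total degree one, put
$$\langle u_1\cdots u_m\rangle=\frac1{m!}\int H_{ji_1\dots i_m}(\mathbf x)\,\nu^j\,u_1^{i_1}\cdots u_m^{i_m}.$$
This is symmetric in its arguments, so it extends to homogeneous polynomials of degree $m$ in commuting symbols.

Write $u=d\mathbf x$. Then $s\mathbf x=\boldsymbol\rho-u$ and $G\mathbf x=-\nu$. Moreover $\langle u^m\rangle=0$, because $\nu$ and each factor $u$ have positive horizontal degree.

We have $-\iota_G\hat H=\langle(\delta\mathbf x)^m\rangle$. So the primitive in (6) is
$$b=-\iota_G\hat\omega+b^H,\qquad b^H=\sum_{j=1}^m\frac1j\binom mj\big\langle u^{m-j}(\delta\mathbf x)^j\big\rangle .$$
Consider the polynomial
$$P(r)=\sum_{j=1}^m\frac1j\binom mj u^{m-j}(r-u)^j .$$
Its derivative is
$$P'(r)=\frac{r^m-u^m}{r-u}=\sum_{k=1}^m r^{k-1}u^{m-k}.$$
Hence $P(r)$ equals $\sum_k\frac1kr^ku^{m-k}$ up to a multiple of $u^m$. It follows that
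$$c_0:=(e^{\iota_s}b^H)_0=\sum_{k=1}^m\frac1k\langle\boldsymbol\rho^ku^{m-k}\rangle,\qquad
c_1:=(e^{\iota_s}b^H)_1=\langle P'(\boldsymbol\rho)\,\delta\mathbf x\rangle=:\int\mathbf c_i\,\delta\mathbf x^i .$$
Thus $S_{\alpha,H}=S_0+c_0$, while the solution of Theorem 1 is
$$\omega_{BV}=\hat\omega+\delta c_1,\qquad S=S_0+c_0-\iota_sc_1 .$$

Define a field redefinition $\Phi$ by
$$\Phi^*\mathbf x=\mathbf x,\qquad\Phi^*\mathbf y=\mathbf y,\qquad\Phi^*\mathbf p_i=\mathbf p_i+\mathbf c_i .$$
The superfield $\mathbf c_i$ has total degree $n$ and transforms as a covector. As in §5, $\Phi$ is therefore globally defined. Since $n\ge2$, neither $\boldsymbol\rho$ nor $\mathbf c_i$ depends on $\mathbf p$. So $\Phi$ has the local inverse $\mathbf p_i\mapsto\mathbf p_i-\mathbf c_i$. It is the identity on classical fields, where $\nu=0$.

The $\mathbf p$-dependent part of $S_0$ is $\int\mathbf p_i(d\mathbf x^i-\boldsymbol\rho^i)=-\int\mathbf p_i\,s\mathbf x^i$. Therefore
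$$\Phi^*\hat\omega=\hat\omega+\delta c_1,\qquad\Phi^*S_0=S_0-\iota_sc_1,\qquad\Phi^*c_0=c_0 .$$
So $\Phi^*\hat\omega=\omega_{BV}$ and $\Phi^*S_{\alpha,H}=S$. Part 1 now follows from Theorem 1.

**Part 2.** By Theorem 3, $(\alpha+B(\rho),H+\delta B)$ is a WZ pair. It has the same $\rho$, because $B(\rho)$ does not depend on $p$.

Put $g=e^{\iota_D}\hat B$. Its component $g_j$ has ghost number $-j$, and $g_0=\int\phi^*B$. Replacing $H$ by $H+\delta B$ adds to $b^H$ the form
$$-\sum_{j\ge1}\frac1j\,\iota_G\delta g_j=g-g_0+\delta\chi,\qquad\chi=\sum_{j\ge1}\frac1j\,\iota_Gg_j .$$
By (3), it adds to $c_0$ the functional $\int B(\boldsymbol\rho)-g_0+s\psi$, where $\psi=(e^{\iota_s}\chi)_0$. At the same time $S_0$ gains $g_0-\int B(\boldsymbol\rho)$. Hence
$$S_{\alpha+B(\rho),H+\delta B}=S_{\alpha,H}+s\psi .$$
The local functional $\psi$ has ghost number $-1$ and depends only on $\mathbf x$ and $\boldsymbol\rho$. The functional $s\psi$ also depends only on $\mathbf x$ and $\boldsymbol\rho$, because $Q\rho^i=Q^2x^i=0$.

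The functions $x^i$ and $\rho^i$ all Poisson commute. Only $\{\rho^i,\rho^j\}$ needs an argument. It has degree $2-n$, so it vanishes for $n>2$. For $n=2$ it is symmetric in $i,j$, and it vanishes by the part of (1) that is quadratic in $p$.

Write $\delta\psi=\int(f_i\,\delta\mathbf x^i+f'_i\,\delta\boldsymbol\rho^i)$, where the superfields $f_i,f'_i$ depend only on the jets of $\mathbf x$ and $\boldsymbol\rho$. The Hamiltonian vector field of $\psi$ for $\hat\omega$ is then
$$X_\psi=f_iX_{x^i}+f'_iX_{\rho^i}.$$
It annihilates $\mathbf x$ and $\boldsymbol\rho$, and hence $f_i$, $f_i'$ and $s\psi$. Since $X_{x^i}$ and $X_{\rho^i}$ have negative degree, $X_\psi^{\,n+1}\mathbf z=0$ for every coordinate $z$. So $e^{-X_\psi}$ is a local canonical transformation.

The map $\Phi$ fixes $\psi$ and $s\psi$, so $X_{S_{\alpha,H}}\psi=-s\psi$. The contraction with $X_{S_{\alpha,H}}$ is even, so it commutes with $\iota_{X_\psi}$. Hence $X_\psi S_{\alpha,H}=-s\psi$ as well, and
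$$e^{-X_\psi}S_{\alpha,H}=S_{\alpha,H}+s\psi .$$
This proves Theorem 2. ∎

## 7. Application: Lie algebroid and R-Poisson models

Let $A\to M$ be a Lie algebroid with differential $d_A$, and let $n\ge2$. Take $\mathcal L=T^*[n]A[1]$ and $\alpha=\alpha_A+R$. Here $\alpha_A$ is the Hamiltonian of the cotangent lift of $d_A$, and $R\in\Gamma(\wedge^{n+1}A^*)$.

Then $\rho^i=\rho^i_\mu(x)a^\mu$ is the anchor, where the $a^\mu$ are fibre coordinates on $A[1]$. Since $\{\alpha_A,\alpha_A\}=\{R,R\}=0$, equation (1) becomes
$$d_AR=H(\rho).$$
The classical action is that of the Lie algebroid sigma model with Wess–Zumino term [I]. When $A=T^*M$ is the algebroid of a Poisson manifold, it is the twisted R-Poisson sigma model of [C], up to sign conventions.

By Theorem 2, formula (2) with $\boldsymbol\rho^i=\rho^i_\mu(\mathbf x)\mathbf a^\mu$ is a proper BV action for all these models, in every dimension $m\ge3$ and for every closed $H$ satisfying the displayed equation. This includes the twisted cases of dimension at least four, which [CIS] formulates but does not solve.
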